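# Minimizing movements of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $p$ we construct a variational time discretization of order $p$ for gradient flows. It uses only the energy and the distance, requires one minimization per step, and dissipates a modified energy in every metric space. In Wasserstein space it converges at order $p$ to smooth positive solutions of the Fokker–Planck, porous medium, aggregation–diffusion, thin-film and quantum drift–diffusion equations. This holds in any dimension, on bounded domains and closed manifolds, without displacement convexity and without regularity assumptions on the discrete solution. One scheme in the family converges to curves of maximal slope for rough data and has error $O(N^{-q})$ for every $q$ on smooth solutions. We also show that the BDF2 scheme of Matthes and Plazotta has sharp order one in their metric setting for data of finite slope, and order two on smooth Wasserstein flows.

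## 1. Introduction

### 1.1 Previous results

De Giorgi's minimizing movement scheme, called the JKO scheme in Wasserstein space [JKO], is a first-order method. For data of finite slope, its error is $O(\tau)$ under convexity along generalized geodesics [AGS, Ch. 4], and $O(\sqrt\tau)$ if the flow is only known to satisfy the evolution variational inequality (EVI) [MS]. The question is whether one can gain accuracy and keep the variational structure.

* Matthes and Plazotta [MP] analysed a variational BDF2 scheme. They observed order two, proved order $1/2$, and conjectured order one in general metric spaces. Because of the order barrier for A-stable methods, they expected no stable variant of order above two. Related schemes appear in [DFJ, LT, GNT].
* Han, Esedoḡlu and Garikipati [HEG] found a multistage scheme that is third-order consistent and has bounded energy in any metric space. They did not prove an error estimate. Dissipative multistep methods of higher order are known in Hilbert spaces; see [QWWX].
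* Chu and Jacobs [CJ] proved the first $O(\tau^2)$ estimate for a variational Wasserstein scheme. They assume that the Lagrangian lift of the energy is $C^{1,1}$ on $L^2$, which excludes the entropy and the other diffusion energies.

To our knowledge, no rate better than one had been proved for such a scheme even for the heat equation in dimension two. Nor was an energy-stable metric scheme of order above three known.

### 1.2 The schemes

Let $(X,d)$ be a metric space and let $E:X\to(-\infty,\infty]$ be proper. Take weights $a=(a_1,\dots,a_\ell)$, steps $0<\tau_1\le\tau_2\le\cdots$, and starting values $u_{1-\ell},\dots,u_0$ of finite energy. For $k\ge1$ choose

$$
u_k\in\operatorname*{argmin}\Psi_k,\qquad \Psi_k(w)=E(w)+\frac1{2\tau_k}\sum_{j=1}^{\ell}a_j\,d^2(w,u_{k-j}).\tag{1}
$$

We put $\tau_k=\tau_1$ for $k\le0$. The weights have *order $p$* if

$$
\sum_j j\,a_j=1,\qquad \sum_j j^q a_j=0\quad(2\le q\le p).\tag{2}
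$$

JKO is $a=(1)$, and BDF2 is $a=(2,-\frac12)$. Set

$$
\alpha=\sum_j a_j,\qquad b_i=\sum_{j>i}|a_j|,\qquad \beta=\sum_{i\ge1}b_i=\sum_j(j-1)|a_j|.
$$

We call the weights *$\gamma$-stable* if $\alpha-2\beta\ge\gamma>0$.

**Theorem 1 (stability at every order).**

(a) *Let $a$ be $\gamma$-stable. Put $D_k=d^2(u_k,u_{k-1})/(2\tau_k)$ and*

$$\widehat E_k=E(u_k)+\sum_{i=0}^{\ell-2}\Big(\sum_{n>i}b_n\Big)D_{k-i}.$$

*Then every solution of (1) satisfies $\widehat E_k+\gamma D_k\le\widehat E_{k-1}$.*

(b) *For integers $p\ge1$ and $L\ge3$, let $\mathcal N=\{1,L,\dots,L^{p-1}\}$ and*

$$
a_j=\frac1j\prod_{n\in\mathcal N\setminus\{j\}}\frac{n}{n-j}\quad(j\in\mathcal N),\qquad a_j=0\quad(j\notin\mathcal N).\tag{3}
$$

*These weights have order $p$, are $\frac1{225}$-stable, and satisfy $\beta\le3/L$.*

For example, $p=L=3$ gives

$$
\Psi_k(w)=E(w)+\frac1{2\tau_k}\Big(\tfrac{27}{16}d^2(w,u_{k-1})-\tfrac14d^2(w,u_{k-3})+\tfrac1{144}d^2(w,u_{k-9})\Big).
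$$

A change of time removes the need for accurate starting values. A *$p$-clock* is a convex function $\theta\in C^{p+1}((-\infty,1])$ with $\theta=0$ on $(-\infty,0]$, $\theta'>0$ on $(0,1]$, $\theta(1)=T$, and

$$|\theta^{(q)}|\le C\sqrt{\theta'}\qquad(1\le q\le p+1).$$

An example is $\theta(\sigma)=T\sigma_+^{2p+1}$. The *flat clock*, given by $\theta'(\sigma)=ce^{-1/\sigma}$ for $\sigma>0$, is a $p$-clock for every $p$. The *self-starting scheme* with $N$ steps and datum $u^\circ$ is (1) with

$$
t_k=\theta(k/N),\qquad \tau_k=\theta'(k/N)/N\ \ (k\ge1),\qquad u_k=u^\circ\ \ (k\le0).\tag{4}
$$

By convexity, $t_k-t_{k-1}\le\tau_k$ and $t_n\le\sum_{k=1}^n\tau_k\le t_n+\tau_n$.

### 1.3 The main theorem

Let $M$ be a closed connected Riemannian manifold with distance $d$. Let $\Omega$ be either $M$ or the closure of a connected open subset with smooth boundary. Taking for $M$ a large flat torus covers smooth bounded Euclidean domains. Let $X=\mathcal P(\Omega)$, with the quadratic Wasserstein distance $W$ induced by $d$. We identify measures with their densities when these exist.

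A *smooth solution* is a pair $\rho,\xi\in C^\infty([0,T]\times\Omega)$ such that each $\rho_t$ is a strictly positive probability density of finite energy and

$$
\partial_t\rho=\operatorname{div}(\rho\nabla\xi),\qquad \partial_n\xi=0\ \text{ on }\partial\Omega.\tag{5}
$$

Our model energies are

$$
E(\mu)=c_0\,\mathcal U(\mu)+\frac{c_1}2\int|\nabla\mu|^2+c_2\int|\nabla\sqrt\mu|^2+\int V\,d\mu+\frac12\iint\Gamma\,d\mu\,d\mu.\tag{6}
$$

The constants $c_i\ge0$ are not all zero. The functions $V(x)$ and $\Gamma(x,y)=\Gamma(y,x)$ are smooth. The gradient terms, when present, equal $+\infty$ unless $\mu\in H^1$, respectively $\sqrt\mu\in H^1$. For $\mu=m\,dx+\mu^\perp$ we set

$$\mathcal U(\mu)=\int U(m)\,dx+U'(\infty)\,\mu^\perp(\Omega),$$

where $U\in C([0,\infty))\cap C^\infty((0,\infty))$, $U''>0$, and $|zU'''(z)|\le CU''(z)$. This includes $z\log z$ and $z^r/(r-1)$ for all $r>0$, $r\ne1$. These energies are lower semicontinuous on the compact space $\mathcal P(\Omega)$, so (1) has solutions.

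For (6), a smooth solution is also required to satisfy

$$
\xi=c_0U'(\rho)-c_1\Delta\rho-c_2\frac{\Delta\sqrt\rho}{\sqrt\rho}+V+\int\Gamma(\cdot,y)\rho(y)\,dy,
$$

and $\partial_n\rho=0$ if $c_1+c_2>0$.

**Theorem 2 (convergence at every order).** *Let $E$ be as in (6), and let $\rho$ be a smooth solution. Fix $p\ge1$, $\gamma>0$ and a $p$-clock. There is a constant $C$ with the following property. For all $\gamma$-stable weights of order $p$ and length $\ell$, and all $N\ge C\ell^3$, every solution $(\mu_k)$ of the self-starting scheme with datum $\rho_0$ satisfies*

$$
\max_{k\le N}\Big(W(\mu_k,\rho_{t_k})+\|\mu_k-\rho_{t_k}\|_{TV}\Big)\le C\Big(\frac\ell N\Big)^p .
$$

*The same holds if each $\mu_k$ minimizes $\Psi_k$ only up to an error $N^{-2p-1}$ in value.*

The proof applies to any energy satisfying (H1)–(H2) of Section 4. It also bounds the relative energy by $C(\ell/N)^{2p}$. This controls the relative entropy for linear diffusion, and the squared $H^1$ error when $c_1>0$. Uniform steps are treated in Remark 10.

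### 1.4 Convergence without regularity

Let $|\partial E|$ be the local slope, $|\partial^-E|$ the relaxed slope, and $|u'|$ the metric derivative, as in [AGS].

**Theorem 3.** *Let $X$ be complete. Let $E$ be lower semicontinuous and bounded below, and suppose that bounded subsets of its sublevels are relatively compact. Fix a clock and a datum with $E(u^\circ)<\infty$. For each $N$ take weights of order at least one, with $\beta=\beta_N\to0$.*

*Then the self-starting scheme is solvable for large $N$. Its piecewise constant interpolants converge, along a subsequence and uniformly on $[0,T]$, to a curve $u\in AC^2([0,T];X)$. Every such limit satisfies $u(0)=u^\circ$ and*

$$
E(u(t))+\frac12\int_0^t|u'|^2+\frac12\int_0^t|\partial^-E|^2(u)\le E(u^\circ).\tag{7}
$$

*In particular, $u$ is a curve of maximal slope if $|\partial^-E|$ is a strong upper gradient.*

**Corollary 4 (one scheme for all orders).** *Use the flat clock and the weights (3) with $p=L=3+\lfloor\log\log N\rfloor$. This scheme performs $N$ minimizations, is energy stable in every metric space, and converges as in Theorem 3. In the setting of Theorem 2, its error is $O(N^{-q})$ for every $q$.*

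*Proof.* We have $\beta_N\to0$ and $\ell=N^{o(1)}$. For large $N$ the weights have order $q+1$, and the constant in Theorem 2 does not depend on the weights. ∎

### 1.5 The BDF2 scheme

Take $a=(2,-\frac12)$, $\tau_k=\tau$ and $t_k=k\tau$. The hypotheses of [MP], which we call (MP), are as follows.

* The space $X$ is complete and separable.
* $E$ is lower semicontinuous and has a quadratic lower bound.
* For some $\lambda\le0$, all small $\tau$, and all $u_{k-1},u_{k-2}$ in the domain of $E$, any two points of the domain are joined by a curve along which $\Psi_k$ is $(\frac3{2\tau}+\lambda)$-convex.

Under (MP), each datum of finite energy generates a unique EVI solution [MP]. Over a convex Euclidean domain, the last condition holds for Wasserstein energies that are $\lambda$-convex along generalized geodesics.

**Theorem 5.** *Assume (MP), and let $\tau$ be small.*

(a) *Let $u$ be the EVI solution from a datum $u^\circ$ of finite energy and finite slope. If $u_{-1}$ and $u_0$ are within $O(\tau)$ of $u^\circ$, then*

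$$\max_{t_k\le T}d(u_k,u(t_k))\le C\tau.$$

(b) *Let $X=\mathcal P(\Omega)$. Let $(\rho,\xi)$ be a smooth solution such that, for some $K$ and all $t,\mu$,*

$$E(\mu)\ge E(\rho_t)+\int\xi_t\,d(\mu-\rho_t)-KW^2(\mu,\rho_t).$$

*Take $\mu_0=\rho_0$, obtain $\mu_1$ by one JKO step, and use BDF2 afterwards. Then*

$$\max_{t_k\le T}W(\mu_k,\rho_{t_k})\le C\tau^2.$$

Part (a) proves the conjecture of [MP] under the finite-slope assumption used for implicit Euler in [AGS]. It is sharp by their example $E(x)=\max(x,0)$. Part (b) requires no diffusion.

### 1.6 Method and scope

We transport all previous iterates to the current time by the optimal maps *of the exact solution*. In this moving frame, (1) becomes a scheme of the same form for the relative energy, up to small errors (Lemma 7). The proof of energy stability then yields the error estimate. The main obstacle is that a composition of optimal maps need not be optimal. Lemma 8 bounds the resulting defect by the error itself.

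Several ingredients have precedents. The relative energy method goes back to Dafermos [Da] and DiPerna. The comparison in Lemma 7(c) is the mechanism behind stability estimates for smooth Brenier maps [Gi, MBNW]. Gaining linear stability by using extra steps is classical for ODEs; see for example [GS]. Theorem 3 uses De Giorgi's interpolation, which is known to tolerate small errors [Fl].

The high-order estimates require a smooth positive solution, so they do not cover free boundaries. We do not prove convergence to rough solutions for *fixed* weights of order $p\ge3$. We also do not address how to compute the minimizers.

## 2. Energy stability

**Lemma 6.** *Let $w,v_1,\dots,v_\ell$ be points of a metric space. Put $\delta=d(w,v_1)$ and $x_i=d(v_i,v_{i+1})$. Then*

$$
\Big|\sum_ja_j\big(d^2(w,v_j)-d^2(v_1,v_j)\big)-\alpha\delta^2\Big|\le\beta\delta^2+\sum_{i=1}^{\ell-1}b_ix_i^2 .
$$

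*Proof.* By the triangle inequality,

$$
|d^2(w,v_j)-d^2(v_1,v_j)-\delta^2|\le2\delta\,d(v_1,v_j)\le(j-1)\delta^2+\sum_{i<j}x_i^2.
$$

Multiply by $|a_j|$ and sum. ∎

*Proof of Theorem 1.* (a) Use $\Psi_k(u_k)\le\Psi_k(u_{k-1})$, Lemma 6 with $v_j=u_{k-j}$, and $\tau_{k-i}\le\tau_k$. This gives

$$
E(u_k)+(\alpha-\beta)D_k\le E(u_{k-1})+\sum_{i\ge1}b_iD_{k-i}.
$$

The claim follows because

$$\widehat E_k-\widehat E_{k-1}=E(u_k)-E(u_{k-1})+\beta D_k-\sum_{i\ge1}b_iD_{k-i}.$$

(b) The numbers $ja_j$ are the values at $0$ of the Lagrange basis polynomials on $\mathcal N$. This proves (2). Hence $\sum_ja_j(P(j)-P(0))=P'(0)$ for polynomials $P$ of degree at most $p$. Taking $P(x)=\prod_{n\in\mathcal N}(1-x/n)$ gives $\alpha=\sum_{n\in\mathcal N}1/n$.

For $j=L^i$,

$$
|ja_j|=\prod_{m=1}^{i}\frac1{L^m-1}\ \prod_{m=1}^{p-1-i}\frac1{1-L^{-m}} .
$$

The second product is at most $9/5$, since $\prod_{m\ge1}(1-3^{-m})\ge\frac23\big(1-\sum_{m\ge2}3^{-m}\big)=\frac59$. Therefore

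$$
\beta\le\frac95\sum_{i\ge1}L^{-i}\prod_{m=1}^{i-1}\frac1{L^m-1}\le\frac9{5L}\sum_{i\ge0}6^{-i}=\frac{54}{25L}.
$$

It remains to bound $\alpha-2\beta$.

* If $p=1$, it equals $1$.
* If $p\ge2$ and $L\ge4$, it is at least $1+\frac1L-\frac{108}{25L}\ge\frac{17}{100}$.
* If $p=2$ and $L=3$, it equals $\frac43-\frac23$.
* If $p\ge3$ and $L=3$, it is at least $\frac{13}9-\frac{36}{25}=\frac1{225}$. ∎

**Remark.** The classical BDF3 weights $(3,-\frac32,\frac13)$ do fail in general metric spaces. Take $E=0$ on the cycle $\mathbb Z/4\mathbb Z$ with its graph distance, and let $u_{k-j}=k-j$. At $w=k,k-1,k-2,k-3$, the values of $2\tau\Psi_k$ are $-\frac83,-\frac16,\frac{10}3,\frac{21}2$. The iterates therefore rotate forever, and $\sum D_k=\infty$.

We record that weights of order one satisfy $|\alpha-1|\le\beta$. If they are also $\gamma$-stable, then

$$
\beta<1,\qquad\alpha<2,\qquad\sum_jj|a_j|\le|a_1|+2\beta\le\alpha+3\beta\le5.\tag{8}
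$$

## 3. The moving frame

Fix a smooth solution $(\rho,\xi)$. Embed $M$ isometrically in a Euclidean space in order to define norms of maps. Since $\Omega$ is compact, connected and smooth, every $f\in C^1(\Omega)$ is $d$-Lipschitz with constant $C\|\nabla f\|_\infty$. Thus

$$
\Big|\int f\,d(\mu-\nu)\Big|\le C\|\nabla f\|_\infty W(\mu,\nu).\tag{9}
$$

**Lemma 7.** *There is $\Delta_0\in(0,1]$ such that, for $t,s$ in a neighbourhood of $[0,T]$ with $|t-s|\le\Delta_0$, there are continuous functions $\varphi_{t,s},\psi_{t,s}$ on $\Omega$ with the following properties.*

(a) *The map $(t,s)\mapsto\varphi_{t,s}\in C^5(\Omega)$ is smooth, and $\varphi_{t,t}=0$. For $t\in[0,T]$ we have $\partial_s\nabla\varphi_{t,s}|_{s=t}=-\nabla\xi_t$.*

(b) *The map $S_{t,s}(x)=\exp_x\nabla\varphi_{t,s}(x)$ is a diffeomorphism of $\Omega$ that pushes $\rho_t$ to $\rho_s$. It is $(1+C|t-s|)$-Lipschitz, satisfies $\|S_{t,s}-\mathrm{id}\|_{C^2}\le C|t-s|$, and has inverse $S_{s,t}$.*

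(c) *Uniformly in $x,y\in\Omega$,*

$$
d^2(x,y)+2\varphi_{t,s}(x)+2\psi_{t,s}(y)=\big(1+O(|t-s|)\big)\,d^2(x,S_{s,t}y).
$$

*Proof.* Extend $\rho$ smoothly to a slightly larger time interval, as a family of positive probability densities on $\Omega$. Then extend it smoothly in space to $M$. Let $\chi$ be a smooth function that equals the signed distance to $\partial\Omega$ near $\partial\Omega$.

For small $\varphi\in C^{5,1/2}(\Omega)$ of mean zero, let $S^\varphi=\exp\nabla\varphi$, with Jacobian $J^\varphi$. Consider the following equations for $(\varphi,c)$, where $c\in\mathbb R$:

$$
\rho_s(S^\varphi)J^\varphi-\rho_t-c=0\ \text{ in }\Omega,\qquad\chi(S^\varphi)=0\ \text{ on }\partial\Omega.\tag{10}
$$

The left sides define a smooth map of $(t,s,\varphi,c)$ into $C^{3,1/2}(\Omega)\times C^{4,1/2}(\partial\Omega)$. This map vanishes at $(t,t,0,0)$, where its derivative in $(\varphi,c)$ is

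$$(\varphi,c)\mapsto\big(\operatorname{div}(\rho_t\nabla\varphi)-c,\ \partial_n\varphi\big).$$

By Schauder theory for the Neumann problem, this is an isomorphism; the constant $c$ absorbs the compatibility condition. The implicit function theorem and compactness give a solution $\varphi_{t,s}$ for $|t-s|\le\Delta_0$. It is smooth in $(t,s)$ and vanishes for $s=t$.

The map $S=S_{t,s}$ is $C^1$-close to the inclusion and maps $\partial\Omega$ into itself, so it is a diffeomorphism of $\Omega$. Integrating (10) gives $c=0$, and hence $S_\#\rho_t=\rho_s$. Differentiating (10) in $s$ at $s=t$ gives

$$\partial_t\rho+\operatorname{div}(\rho\nabla\partial_s\varphi)=0,\qquad\partial_n\partial_s\varphi=0.$$

Comparison with (5) proves (a).

Extend $\varphi=\varphi_{t,s}$ to $M$ by a bounded linear extension operator. Then $\|\varphi\|_{C^5(M)}\le C|t-s|$, which gives the two bounds in (b).

For $y=Sz$ define $\psi_{t,s}(y)=-\frac12d^2(z,Sz)-\varphi(z)$. The left side of (c), minus $d^2(x,z)$, equals

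$$
G_z(x)=d^2(x,Sz)-d^2(z,Sz)+2\varphi(x)-2\varphi(z)-d^2(x,z).
$$

We have $G_z(z)=0$ and $\nabla G_z(z)=-2\exp_z^{-1}(Sz)+2\nabla\varphi(z)=0$. Let $r_0$ be half the injectivity radius of $M$, and decrease $\Delta_0$ if necessary. On the ball of radius $r_0$ about $z$,

$$
\operatorname{Hess}G_z=\operatorname{Hess}d^2(\cdot,Sz)-\operatorname{Hess}d^2(\cdot,z)+2\operatorname{Hess}\varphi=O(|t-s|).
$$

Hence $|G_z(x)|\le C|t-s|\,d^2(x,z)$ on that ball. Outside the ball, the same bound follows from $|G_z|\le C|t-s|$. This proves (c) with $S^{-1}$ in place of $S_{s,t}$.

In particular, the left side of (c) is nonnegative and vanishes exactly on the graph of $S$. So $S$ induces the unique optimal plan from $\rho_t$ to $\rho_s$. Exchanging $s$ and $t$ gives $S_{s,t}=S^{-1}$. ∎

Minimizing (c) over couplings gives, for **all** $\mu,\nu\in\mathcal P(\Omega)$,

$$
\begin{aligned}
B_{t,s}(\mu,\nu)&:=W^2(\mu,\nu)+2\int\varphi_{t,s}\,d\mu+2\int\psi_{t,s}\,d\nu\\
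&=\big(1+O(|t-s|)\big)\,W^2\big(\mu,(S_{s,t})_\#\nu\big).
\end{aligned}\tag{11}
$$

Let $\mathrm{Hel}^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$ be the squared Hellinger distance. It is convex in $\mu$, and $\|\mu-\nu\|_{TV}\le2\,\mathrm{Hel}(\mu,\nu)$.

**Lemma 8 (composition defect).** *Let $0\le r\le s\le t\le T$, with $\Delta=t-r\le\Delta_0$. For every $\mu\in\mathcal P(\Omega)$,*

$$
W\big((S_{s,t}\circ S_{r,s})_\#\mu,\ (S_{r,t})_\#\mu\big)\le C\min\Big\{\Delta^3,\ \Delta^{3/2}\big(W(\mu,\rho_r)+\mathrm{Hel}(\mu,\rho_r)\big)\Big\}.
$$

*Proof.* Assume $\Delta>0$. The diffeomorphisms $\Phi_\sigma=S_{\sigma,t}\circ S_{r,\sigma}$, for $\sigma\in[r,s]$, join the two maps in question. Each of them pushes $\rho_r$ to $\rho_t$.

For fixed $x$, consider

$$f(y,z)=S_{r+y,r+z}(S_{r,r+y}x)-S_{r,r+z}x.$$

This function is bounded in $C^3$ near the origin, uniformly in $r$ and $x$. By Lemma 7(b), it vanishes on the three lines $y=0$, $y=z$ and $z=0$. A linear or quadratic form that vanishes on three distinct lines is zero, so the second-order Taylor polynomial of $f$ at the origin vanishes. Consequently

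$$\|\partial_\sigma\Phi_\sigma\|_\infty\le C\Delta^2.$$

Integration in $\sigma$ gives the bound $C\Delta^3$.

For the second bound, take $\eta\in(0,1]$ and put

$$\mu^\eta=(1-\eta)\mu+\eta\rho_r,\qquad g=\frac{d\rho_r}{d\mu^\eta}\le\frac1\eta.$$

For $\zeta\in C^\infty(M)$, the integral $\int\zeta\circ\Phi_\sigma\,d\rho_r$ is independent of $\sigma$. Subtracting its derivative, we get

$$
\frac d{d\sigma}\int\zeta\circ\Phi_\sigma\,d\mu^\eta=\int\big\langle\nabla\zeta\circ\Phi_\sigma,\ (1-g)\,\partial_\sigma\Phi_\sigma\big\rangle\,d\mu^\eta .
$$

Thus $(\Phi_\sigma)_\#\mu^\eta$ solves the continuity equation with velocity $((1-g)\partial_\sigma\Phi_\sigma)\circ\Phi_\sigma^{-1}$. Moreover,

$$
\int(1-g)^2d\mu^\eta\le\frac4\eta\int(1-\sqrt g)^2d\mu^\eta=\frac4\eta\mathrm{Hel}^2(\mu^\eta,\rho_r)\le\frac4\eta\mathrm{Hel}^2(\mu,\rho_r).
$$

The Wasserstein speed of a solution of the continuity equation is at most the $L^2$ norm of its velocity ([AGS, Thm. 8.3.1]; see [Er] for manifolds). Therefore

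$$W\big((\Phi_s)_\#\mu^\eta,(\Phi_r)_\#\mu^\eta\big)\le C\Delta^3\eta^{-1/2}\,\mathrm{Hel}(\mu,\rho_r).$$

Finally, $W(\mu,\mu^\eta)\le\sqrt\eta\,W(\mu,\rho_r)$, and the maps $\Phi_\sigma$ are uniformly Lipschitz. Use the triangle inequality and choose $\eta=\Delta^3$. ∎

## 4. The relative energy

For a constant $K\ge1$, define

$$
H_t(\mu)=E(\mu)-E(\rho_t)-\int\xi_t\,d(\mu-\rho_t),\qquad\mathcal H_t(\mu)=H_t(\mu)+KW^2(\mu,\rho_t).
$$

We need only the following two properties, for some $K$, all $s,t\in[0,T]$ and all $\mu$ of finite energy.

**(H1)** $\ W^2(\mu,\rho_t)+\mathrm{Hel}^2(\mu,\rho_t)\le K\,\mathcal H_t(\mu)$.

**(H2)** If $\Phi$ is a $C^2$ diffeomorphism of $\Omega$ with $\Phi_\#\rho_s=\rho_t$ and $\varepsilon:=\|\Phi-\mathrm{id}\|_{C^2}\le1/K$, then

$$H_t(\Phi_\#\mu)\le H_s(\mu)+K\varepsilon\,\mathcal H_s(\mu).$$

**Verification for (6).** The relative energy is additive in the terms of $E$, and $V$ contributes nothing. Let $J$ be the Jacobian of $\Phi$. Then $|J-1|+|\nabla J|\le C\varepsilon$ and $\rho_t\circ\Phi=\rho_s/J$. We show that the relative energy $H^i$ of each of the first three terms satisfies

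$$
H^i_t(\mu)\ge c\,\mathrm{Hel}^2(\mu,\rho_t),\qquad H^i_t(\Phi_\#\mu)\le(1+C\varepsilon)H^i_s(\mu).\tag{12}
$$

*Internal energy.* For $\mu=m\,dx+\mu^\perp$,

$$
H^0_s(\mu)=\int_\Omega\int_{\rho_s}^{m}(m-z)U''(z)\,dz\,dx+\int_\Omega\int_{\rho_s}^\infty U''(z)\,dz\,d\mu^\perp .
$$

The values of $\rho$ lie in a compact subset of $(0,\infty)$. The first inner integral is positive for $m\ne\rho_s$, is comparable to $(m-\rho_s)^2$ near $m=\rho_s$, and grows at least linearly in $m$. It therefore dominates $c(\sqrt m-\sqrt{\rho_s})^2$. The second inner integral is at least $c$. This proves the first inequality in (12).

After a change of variables, $H^0_t(\Phi_\#\mu)$ is the same expression with $U''(z)$ replaced by $J^{-1}U''(z/J)$. Since $|zU'''|\le CU''$, this is at most $(1+C\varepsilon)U''(z)$.

*Dirichlet energy.* Put $g=\mu-\rho_s$. Integration by parts gives $H^1_s(\mu)=\frac12\|\nabla g\|_2^2$. By the Poincaré inequality,

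$$\mathrm{Hel}(\mu,\rho_s)\le C\|g\|_2\le C\|\nabla g\|_2.$$

Also $\Phi_\#\mu-\rho_t=(g/J)\circ\Phi^{-1}$. Its gradient has $L^2$ norm at most $(1+C\varepsilon)\|\nabla g\|_2+C\varepsilon\|g\|_2$. This proves (12).

*Fisher information.* Write $w=\sqrt{\rho_s}$ and $\sqrt\mu=fw$. The identity $|\nabla(fw)|^2=w^2|\nabla f|^2+\nabla w\cdot\nabla(f^2w)$ and integration by parts give

$$H^2_s(\mu)=\int|\nabla f|^2d\rho_s.$$

Let $\bar f=\int f\,d\rho_s\in[0,1]$. Then

$$\mathrm{Hel}^2(\mu,\rho_s)=2(1-\bar f)\le2(1-\bar f^2)=2\operatorname{Var}_{\rho_s}f\le CH^2_s(\mu).$$

Pushing forward by $\Phi$ replaces $f$ by $f\circ\Phi^{-1}$ and $\rho_s$ by $\rho_t$. This proves (12).

*Interaction.* Here $H^\Gamma_s(\mu)=\frac12\iint\Gamma\,d(\mu-\rho_s)^{\otimes2}$. Two applications of (9) give

$$\Big|\iint G\,d(\mu-\rho_s)^{\otimes2}\Big|\le C\|G\|_{C^2}W^2(\mu,\rho_s).$$

Taking $G=\Gamma$ and $G=\Gamma\circ(\Phi\times\Phi)-\Gamma$, we obtain

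$$|H^\Gamma_s(\mu)|\le CW^2(\mu,\rho_s),\qquad|H_t^\Gamma(\Phi_\#\mu)-H_s^\Gamma(\mu)|\le C\varepsilon W^2(\mu,\rho_s).$$

For large $K$ we therefore have $\mathcal H_t\ge\sum_ic_iH^i_t+W^2(\cdot,\rho_t)$, and (H1)–(H2) follow. ∎

## 5. The error estimate

Take times $0\le t_{1-\ell}\le\dots\le t_N\le T$ and nondecreasing steps such that $t_k-t_{k-1}\le\tau_k$ and $\sum_{k=1}^N\tau_k\le T+1$. When $\ell\tau_N\le\Delta_0$, define the consistency error by

$$
R_k=\tau_k\xi_{t_k}-\sum_ja_j\varphi_{t_k,t_{k-j}},\qquad\varepsilon_k=\|\nabla R_k\|_\infty .
$$

It depends on the exact solution and not on the iterates.

For iterates $\mu_k$, write $B_j(w)=B_{t_k,t_{k-j}}(w,\mu_{k-j})$. The definitions give the exact identity

$$
\tau_k\Psi_k(w)=\tau_kH_{t_k}(w)+\int R_k\,dw+\frac12\sum_ja_jB_j(w)+\text{const},\tag{13}
$$

where the constant does not depend on $w$. Put

$$
e_k=W(\mu_k,\rho_{t_k}),\qquad\mathcal H_k=\mathcal H_{t_k}(\mu_k),\qquad\delta_k=W\big(\mu_k,(S_{t_{k-1},t_k})_\#\mu_{k-1}\big).
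$$

Thus $\delta_k$ is the increment in the moving frame. Lemma 7(b) gives

$$
e_k\le\delta_k+(1+C\tau_k)e_{k-1},\qquad\delta_k\le e_k+Ce_{k-1}.\tag{14}
$$

**Proposition 9.** *Assume (H1)–(H2) and fix $\gamma>0$. There are constants $\omega_0,C>0$, independent of the weights and of the grid, such that the following holds. Suppose that $a$ is $\gamma$-stable and of order one, that $\omega:=\ell^3\tau_N\le\omega_0$, and that $\Psi_k(\mu_k)\le\inf\Psi_k+\eta_k$ for $1\le k\le N$. Then*

$$
\max_{k\le N}\mathcal H_k\le C\sum_{k=1-\ell}^0\Big(\mathcal H_k+\frac{e_k^2}{\tau_1}\Big)+C\sum_{k=1}^N\Big(\frac{\varepsilon_k^2}{\tau_k}+\eta_k\Big).
$$

*Proof.* We use the bounds (8) without further comment. Put $A_k=\max_{i\le k}\mathcal H_i$ and, in this proof, $D_k=\delta_k^2/(2\tau_k)$. Fix $k\ge1$ and let

$$\nu_j=(S_{t_{k-j},t_k})_\#\mu_{k-j},\qquad x_i=W(\nu_i,\nu_{i+1}).$$

Note that $W(\mu_k,\nu_1)=\delta_k$ and $t_k-t_{k-j}\le\ell\tau_k\le\omega$.

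*Step 1: distances between the transported iterates.* Insert between $\nu_i$ and $\nu_{i+1}$ the measure

$$(S_{t_{k-i},t_k}\circ S_{t_{k-i-1},t_{k-i}})_\#\mu_{k-i-1}.$$

Lemma 7(b), Lemma 8 and (H1) give

$$x_i\le(1+C\omega)\delta_{k-i}+C(\ell\tau_k)^{3/2}A_{k-1}^{1/2}.$$

We have $(\ell\tau_k)^3\le\omega\tau_k^2$. Using $(y+z)^2\le(1+\omega)y^2+(1+\omega^{-1})z^2$, we obtain

$$
x_i^2\le(1+C\omega)\delta_{k-i}^2+C\tau_k^2A_{k-1}.\tag{15}
$$

*Step 2: the distance terms.* For $w\in\{\mu_k,\nu_1\}$, equation (11), the triangle inequality and the Cauchy–Schwarz inequality give

$$
|B_j(w)-W^2(w,\nu_j)|\le C\ell\tau_kW^2(w,\nu_j)\le C\ell^2\tau_k\Big(\delta_k^2+\sum_{i<j}x_i^2\Big).
$$

Combine this with Lemma 6, applied with $v_j=\nu_j$, and with (15). The result is

$$
\begin{aligned}
\frac1{2\tau_k}\sum_ja_j\big(B_j(\mu_k)-B_j(\nu_1)\big)\ge{}&(\alpha-\beta-C\omega)D_k\\
&-(1+C\omega)\sum_{i\ge1}b_iD_{k-i}-C\tau_kA_{k-1}.
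\end{aligned}\tag{16}
$$

*Step 3: comparison with $\nu_1$.* We have $\Psi_k(\mu_k)\le\Psi_k(\nu_1)+\eta_k$. By (13) and (9), the left side of (16) is therefore at most

$$H_{t_k}(\nu_1)-H_{t_k}(\mu_k)+C\varepsilon_k\delta_k/\tau_k+\eta_k.$$

Hypothesis (H2) gives

$$H_{t_k}(\nu_1)\le H_{t_{k-1}}(\mu_{k-1})+C\tau_kA_{k-1}.$$

Young's inequality gives

$$C\varepsilon_k\delta_k/\tau_k\le\tfrac\gamma4D_k+C\varepsilon_k^2/\tau_k.$$

By (14), Young's inequality and (H1),

$$Ke_k^2\le Ke_{k-1}^2+\big(\tfrac\gamma4+C\omega\big)D_k+C\tau_kA_{k-1}.$$

Adding these estimates, we find

$$
\begin{aligned}
\mathcal H_k+\Big(\alpha-\beta-\frac\gamma2-C\omega\Big)D_k\le{}&\mathcal H_{k-1}+(1+C\omega)\sum_{i\ge1}b_iD_{k-i}\\
&+C\tau_kA_{k-1}+C\frac{\varepsilon_k^2}{\tau_k}+\eta_k .
\end{aligned}
$$

*Step 4: summation.* Sum over $1\le k\le n$ and move all $D_k$ with $k\ge1$ to the left. Each has coefficient at least $\alpha-2\beta-\gamma/2-C\omega$, which is nonnegative if $\omega_0$ is small. By (14), the remaining terms $D_k$, with $k\le0$, sum to at most $C\sum_{k\le0}e_k^2/\tau_1$. Hence

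$$A_n\le A_*+C\sum_{k=1}^n\tau_kA_{k-1},$$

where $A_*$ has the form of the right side of the proposition. The discrete Gronwall lemma completes the proof. ∎

*Proof of Theorem 2.* For the self-starting scheme, $\mu_k=\rho_0=\rho_{t_k}$ for $k\le0$, so the first sum in Proposition 9 vanishes. Since $\tau_N=\theta'(1)/N$, the condition $N\ge C\ell^3$ ensures $\omega\le\omega_0$.

Let $h=1/N$. For fixed $k$ and $x$, let $g(\sigma)=\nabla\varphi_{t_k,\theta(\sigma)}(x)$ on $[(k-\ell)h,kh]$. By Lemma 7(a),

$$g(kh)=0,\qquad hg'(kh)=-\tau_k\nabla\xi_{t_k}(x).$$

By the chain rule, every term of $g^{(p+1)}$ contains a factor $\theta^{(q)}$ with $1\le q\le p+1$, and its other factors are bounded. Since $\theta'$ is nondecreasing, $|g^{(p+1)}|\le C\sqrt{\theta'(kh)}$ on this interval. Taylor's formula, (2) and (8) give

$$
|\nabla R_k(x)|=\Big|hg'(kh)+\sum_ja_j\,g((k-j)h)\Big|\le C\ell^ph^{p+1}\sqrt{\theta'(kh)} .
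$$

Thus $\varepsilon_k^2/\tau_k\le C\ell^{2p}h^{2p+1}$. With $\eta_k\le h^{2p+1}$, Proposition 9 yields

$$\max_{k\le N}\mathcal H_k\le C(\ell/N)^{2p}.$$

The theorem follows from (H1). ∎

**Remark 10 (uniform steps).** For fixed $\gamma$-stable weights of order $p$ and a uniform step $\tau$, the same expansion gives $\varepsilon_k\le C\tau^{p+1}$. Proposition 9 then gives order $p$ whenever the starting values satisfy $\mathcal H_k+e_k^2/\tau=O(\tau^{2p})$. In particular, the ordinary JKO scheme has order one in $W$ and in total variation for all the energies (6).

## 6. Proof of Theorem 3

Here $\alpha\to1$ and $\beta\to0$ as $N\to\infty$, and $D_k$ is as in Theorem 1. By Lemma 6,

$$\Psi_k(w)\ge E(w)+\frac{\alpha-\beta}{2\tau_k}\,d^2(w,u_{k-1})-\text{const}.$$

For large $N$, the functional $\Psi_k$ therefore has compact sublevels and attains its minimum.

Let $E_h(x)=\min_w\{E(w)+d^2(w,x)/(2h)\}$, and put $h_k=\tau_k/(\alpha+\beta)$. Apply Lemma 6 to both sides of $\Psi_k(u_k)\le\Psi_k(w)$, and minimize over $w$:

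$$
E(u_k)+(\alpha-\beta)D_k-2\sum_{i\ge1}b_iD_{k-i}\le E_{h_k}(u_{k-1}).\tag{17}
$$

Let $s_k=h_1+\dots+h_k$. Then $\max_k|s_k-t_k|\to0$ and $\max_kh_k\to0$.

For $0<r\le h_k$, let $\tilde u_N(s_{k-1}+r)$ be a minimizer in the definition of $E_r(u_{k-1})$. Let $r\,G_N(s_{k-1}+r)$ be the largest distance from $u_{k-1}$ to such a minimizer. De Giorgi's estimates [AGS, Lemma 3.1.3 and Thm. 3.1.4] state that

$$
|\partial E|(\tilde u_N)\le G_N,\qquad E_{h_k}(u_{k-1})=E(u_{k-1})-\frac12\int_{s_{k-1}}^{s_k}G_N^2 .
$$

Put $m_N=d(u_k,u_{k-1})/h_k$ on $(s_{k-1},s_k]$, and $m_N=0$ beyond $s_N$. Sum (17), using $D_k=0$ for $k\le0$:

$$
E(u_n)+\frac{\alpha-3\beta}{\alpha+\beta}\cdot\frac12\int_0^{s_n}m_N^2+\frac12\int_0^{s_n}G_N^2\le E(u^\circ).\tag{18}
$$

Hence $m_N$ is bounded in $L^2$, and for $n\le n'$,

$$d(u_n,u_{n'})\le\int_{s_n}^{s_{n'}}m_N\le C|s_{n'}-s_n|^{1/2}.$$

All iterates lie in a fixed compact set. By the Arzelà–Ascoli argument, a subsequence of the interpolants converges uniformly to a curve $u$ with $u(0)=u^\circ$. Along a further subsequence, $m_N\rightharpoonup m$ in $L^2$. Then $u\in AC^2$ and $|u'|\le m$.

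On $(s_{k-1},s_k]$ we have $E(\tilde u_N)\le E(u^\circ)$ and $d^2(\tilde u_N,u_{k-1})\le2h_k(E(u^\circ)-\inf E)$. Thus, for $0<t<T$,

$$\tilde u_N(t)\to u(t),\qquad\liminf_N G_N(t)\ge|\partial^-E|(u(t)).$$

Choose $n=n(N)$ with $s_n\to t$ in (18). Lower semicontinuity and Fatou's lemma give (7). ∎

## 7. Proof of Theorem 5

Under (MP), the BDF2 iterates satisfy the discrete EVI of [MP]: for every $w$ of finite energy,

$$
\Psi_k(u_k)+\Big(\frac3{4\tau}+\frac\lambda2\Big)d^2(u_k,w)\le\Psi_k(w).\tag{19}
$$

### 7.1 Order one in metric spaces

Let $f(t)=E(u(t))$. The exact solution is defined for all $t\ge0$ and satisfies

$$
\tfrac12d^2(u(t),w)-\tfrac12d^2(u(s),w)\le\int_s^t\Big(E(w)-f(r)-\tfrac\lambda2d^2(u(r),w)\Big)dr.\tag{20}
$$

By [MS, Thm. 3.5], the function $e^{\lambda t}|\partial E|(u(t))$ is nonincreasing, and $-f'=|u'|^2=|\partial E|^2(u)$ almost everywhere. Hence $|u'|\le Ce^{|\lambda|t}$ and $|f'|\le Ce^{2|\lambda|t}$, and $f'$ has bounded variation on $[0,T]$.

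We test (19) against a geometric average over future values of the exact solution. Let $J$ be a random integer with

$$\mathbb P(J=j)=\tfrac23\,3^{-j}\quad(j\ge0),\qquad\text{so that }\ \mathbb EJ=\tfrac12.$$

Assume $|\lambda|\tau\le\frac12$. Since $e<3$, the quantity $\mathbb E[(1+J)^2e^{2|\lambda|\tau J}]$ is bounded. This controls all the averages below.

In this subsection, put $e_k=d(u_k,u(t_k))$, $\delta_k=d(u_k,u_{k-1})$, and

$$
F_k^n=\tfrac12d^2(u_k,u(t_n)),\qquad G_k^n=\mathbb EF_k^{n+J},\qquad Q_k=F_k^k+\tfrac12\big(G_k^k-G_{k-1}^k\big).
$$

The law of $J$ gives $3G_i^{n-1}=2F_i^{n-1}+G_i^n$. Using this with $n=k$ and $i=k,k-1$, we obtain the identity

$$
Q_k-Q_{k-1}=\big(F_k^k-F_k^{k-1}\big)+\Big(\tfrac32G_k^{k-1}-2G_{k-1}^{k-1}+\tfrac12G_{k-2}^{k-1}\Big).\tag{21}
$$

By (20) with $w=u_k$, the first bracket is at most

$$\tau E(u_k)-\int_{t_{k-1}}^{t_k}f+C\tau(e_k^2+\tau^2).$$

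For the second bracket, take $w=u(t_{k-1+J})$ in (19) and average. Since $d^2(u_k,u_{k-2})\le2\delta_k^2+2\delta_{k-1}^2$, this bracket is at most

$$\tau\,\mathbb Ef(t_{k-1+J})-\tau E(u_k)-\tfrac12(\delta_k^2-\delta_{k-1}^2)+C\tau(e_k^2+\tau^2).$$

The terms $E(u_k)$ cancel exactly. Since $Q_0+\delta_0^2\le C\tau^2$, summation gives

$$
Q_n\le\Big[\tau\sum_{k=0}^{n-1}\mathbb Ef(t_{k+J})-\int_0^{t_n}f\Big]+C\tau^2+C\tau\sum_{k=1}^ne_k^2.\tag{22}
$$

By telescoping,

$$
\sum_{k=0}^{n-1}\big(\mathbb Ef(t_{k+J})-f(t_k)\big)=\mathbb E\sum_{i=0}^{J-1}\big(f(t_{n+i})-f(t_i)\big)=\tfrac12\big(f(t_n)-f(0)\big)+O(\tau).
$$

Up to $O(\tau^2)$, the square bracket in (22) is therefore the error of the trapezoidal rule for $f$. That error is $O(\tau^2)$, because $f'$ has bounded variation.

The bound on $|u'|$ also gives

$$Q_n\ge\tfrac34e_n^2-\tfrac14e_{n-1}^2-C\tau(e_n+e_{n-1})-C\tau^2.$$

Let $Y_n=\max_{0\le k\le n}e_k^2$. By (22) and Young's inequality, $Y_n\le C\tau^2+C\tau\sum_{k\le n}Y_k$. For small $\tau$, Gronwall's lemma gives $Y_n\le C\tau^2$. ∎

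### 7.2 Order two in Wasserstein space

We return to the notation of Section 5. The hypothesis says that $H_{t_k}(\mu_k)\ge-Ke_k^2$.

For the first step, use (13) with $a=(1)$, for which $\varepsilon_1\le C\tau^2$. Comparing $\mu_1$ with $\rho_{t_1}$ and using (11) gives $(\frac12-C\tau)e_1^2\le C\tau^2e_1$. Hence $\delta_1=e_1\le C\tau^2$.

For $k\ge2$, Taylor's formula gives $\varepsilon_k\le C\tau^3$. Take $w=\rho_{t_k}$ in (19) and use (13):

$$
\tfrac34e_k^2+B_1(\mu_k)-B_1(\rho_{t_k})-\tfrac14\big(B_2(\mu_k)-B_2(\rho_{t_k})\big)\le C\tau e_k^2+C\tau^3e_k .
$$

By (11) and Lemma 7(b),

$$B_j(\rho_{t_k})=(1+O(\tau))e_{k-j}^2,\qquad B_1(\mu_k)=(1+O(\tau))\delta_k^2.$$

The first bound of Lemma 8 gives $W(\mu_k,\nu_2)\le\delta_k+(1+C\tau)\delta_{k-1}+C\tau^3$. Therefore

$$B_2(\mu_k)\le(2+C\tau)(\delta_k^2+\delta_{k-1}^2)+C\tau^5.$$

Together with (14), these estimates yield

$$
\tfrac34e_k^2-e_{k-1}^2+\tfrac14e_{k-2}^2+\tfrac12(\delta_k^2-\delta_{k-1}^2)\le C\tau(e_k^2+e_{k-1}^2+e_{k-2}^2)+C\tau^5 .
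$$

The left side telescopes, so

$$\tfrac34e_n^2-\tfrac14e_{n-1}^2\le C\tau^4+C\tau\sum_{k\le n}e_k^2.$$

Taking running maxima and applying Gronwall's lemma as before gives $e_n\le C\tau^2$. ∎
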